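# A Wiener-type criterion for Hopf's lemma for the fractional $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Hopf's lemma for weak supersolutions of
$$(-\Delta_p)^su+V(x)|u|^{p-2}u=0\quad\text{in }\Omega,$$
where $\Omega\subset\mathbb R^N$ is open, $s\in(0,1)$, $p\in(1,\infty)$ and $0\le V\in L^1_{loc}(\Omega)$. We prove that it holds at a boundary point whenever a series of capacities, taken over the Whitney cubes of a half-space, converges. If $\Omega$ is bounded and lies in that half-space up to a Dini error, convergence is also necessary.

## 1. Introduction

Hopf's lemma prevents a positive supersolution from vanishing too fast at the boundary. For the fractional $p$-Laplacian
$$(-\Delta_p)^su(x)=2\,\mathrm{P.V.}\int_{\mathbb R^N}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+sp}}\,dy,$$
the natural rate is the $s$-th power of the distance. Del Pezzo and Quaas [7] established it at points with an interior ball, for continuous weak supersolutions of $(-\Delta_p)^su=c(x)|u|^{p-2}u$ with $c\in C(\overline\Omega)$.

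We replace these hypotheses by a single condition on the set and the potential, and we show that this condition is exact.

### 1.1. Statements of the main results

Let $N\ge1$, $s\in(0,1)$ and $p\in(1,\infty)$. Let $\Omega\subset\mathbb R^N$ be open with $0\in\partial\Omega$, and let $0\le V\in L^1_{loc}(\Omega)$. We write
$$H=\{x_N>0\},\quad B_r^+=B_r\cap H,\quad h(x)=(x_N)_+^s,\quad J(t)=|t|^{p-2}t,\quad k(x,y)=|x-y|^{-N-sp},$$
$$\mathcal E(u,\phi)=\iint_{\mathbb R^{2N}} J(u(x)-u(y))(\phi(x)-\phi(y))\,k\,dx\,dy,\qquad [u]^p=\mathcal E(u,u).$$
The space $W^{s,p}_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $W^{s,p}(\mathbb R^N)$.

Let $\Lambda\ge0$ be a constant. Suppose that $u\in W^{s,p}_{loc}(\Omega)$, $\int_{\mathbb R^N}|u|^{p-1}(1+|x|)^{-N-sp}<\infty$ and $V|u|^{p-1}\in L^1_{loc}(\Omega)$. We call $u$ a weak supersolution of
$$(-\Delta_p)^su+V J(u)=\Lambda\quad\text{in }\Omega\tag{1.1}$$
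if $\mathcal E(u,\phi)+\int VJ(u)\phi\ge\Lambda\int\phi$ for all bounded nonnegative $\phi\in W^{s,p}(\mathbb R^N)$ with compact support in $\Omega$. Subsolutions satisfy the reverse inequality.

Let $\mathcal W$ be the family of Whitney cubes of $H$,
$$Q=\ell\,(\mathbf m+[0,1]^N),\qquad \ell=\ell(Q)\in2^{\mathbb Z},\quad \mathbf m\in\mathbb Z^{N-1}\times\{1\}.$$
For a closed cube $Q$, let $Q^*$ be the open concentric cube of twice the side, and put
$$\Gamma(Q)=\ell(Q)^{sp}\inf_\varphi\Big\{[\varphi]^p+\int_{Q\cap\Omega}V(1-\varphi)^p\Big\}.$$
The admissible functions are the $\varphi\in W^{s,p}(\mathbb R^N)$ with $0\le\varphi\le1$ that vanish outside $Q^*$ and equal $1$ near $Q\setminus\Omega$. When $V=0$, the infimum is the condenser capacity of $Q\setminus\Omega$ in $Q^*$. Finally, set
$$\mathcal S(r)=\sum_{\substack{Q\in\mathcal W,\ Q\subset B_1\\ \operatorname{dist}(0,Q)\ge r}}\frac{\Gamma(Q)}{\operatorname{dist}(0,Q)^N},\qquad \mathcal S=\mathcal S(0).$$

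We begin with the Hopf lemma.

**Theorem 1.1.** *Assume $\mathcal S<\infty$. Let $u$ be a weak supersolution of (1.1) with $\Lambda=0$, such that $u\ge0$ a.e. in $\mathbb R^N$. Then either $u=0$ a.e. in $\mathbb R^N$, or both of the following hold.*

1. *There is $a>0$ such that*
$$\lim_{r\to0}\ r^{-N-s}\int_{B_r^+}(a\,x_N^s-u)_+\,dx=0.\tag{1.2}$$
2. *For every $K\ge1$ there are $c,\rho_0>0$ such that*
$$u(x)\ge c\,(\rho-|x-y|)^s\quad\text{for a.e. }x\in B_\rho(y),$$
*whenever $\rho<\rho_0$, $B_\rho(y)\subset\Omega\cap B_{K\rho}$ and $V\le K\rho^{-sp}$ in $B_\rho(y)$.*

The average in (1.2) is needed because $\Omega^c$ may accumulate at $0$ along the normal. If $\Omega$ contains a truncated cone with vertex $0$ in which $V\le C|x|^{-sp}$, then part 2 gives $u\ge c|x|^s$ near $0$ in every narrower cone.

For the converse we assume the exterior Dini condition
$$\Omega\cap B_r\subset\{x_N>-r\omega(r)\}\quad\text{for }0<r<1.\tag{1.3}$$
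Here $\omega$ is a Dini function: it is positive and nondecreasing, and $\int_0^1\omega(r)\,dr/r<\infty$. In suitable coordinates, (1.3) holds if $\Omega$ is convex or has an exterior ball at $0$.

**Theorem 1.2.** *Assume (1.3). Let $u\in W_0^{s,p}(\Omega)$ be a bounded nonnegative weak subsolution of (1.1). Then*
$$\|u\|_{L^\infty(B_r)}\le C\,r^s\exp(-c\,\mathcal S(r))\qquad\text{for }0<r<1,$$
*where $c=c(N,s,p)>0$ and $C$ is independent of $r$.*

The two theorems give the criterion.

**Corollary 1.3.** *Let $\Omega$ be bounded and satisfy (1.3). The following are equivalent.*

1. *$\mathcal S<\infty$.*
2. *Every nonnegative nontrivial weak supersolution of (1.1) with $\Lambda=0$ satisfies (1.2) for some $a>0$.*
3. *No such supersolution satisfies $\|u\|_{L^\infty(B_r)}=o(r^s)$ as $r\to0$.*

The series can often be evaluated.

**Proposition 1.4.**

1. *We have $\mathcal S<\infty$ if $\Omega\supset\{x\in B_1:x_N>|x|\omega(|x|)\}$ for a Dini function $\omega$, and*
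$$\int_{\Omega\cap B_1^+}\frac{x_N^{sp}\,V(x)}{|x|^N}\,dx<\infty.\tag{1.4}$$
2. *Let $N\ge2$, let $V$ be bounded, and let $\Omega\cap B_1=\{x_N>f(x')\}\cap B_1$ with $f$ Lipschitz and $f(0)=0$. Then $\mathcal S<\infty$ if and only if $\int_{|x'|<1}f_+(x')|x'|^{-N}dx'<\infty$.*
3. *If $\Omega=B_1^+$ and $V\le Cx_N^{-sp}$, then $\mathcal S<\infty$ if and only if (1.4) holds.*
4. *Let $sp<N$ and $V=0$. Let $\Omega$ be $B_1^+$ minus the closed balls of radii $\varepsilon_j2^{-j}$, $\varepsilon_j\le1/4$, concentric with the cubes $2^{-j}(e_N+[0,1]^N)$, $j\ge1$. Then $\mathcal S<\infty$ if and only if $\sum_j\varepsilon_j^{N-sp}<\infty$.*

Thus, for bounded $V$, Hopf's lemma holds in $C^{1,\mathrm{Dini}}$ domains. It fails in a bounded $C^1$ domain given near $0$ by $x_N>|x'|/\log(1/|x'|)$.

**Remark 1.5.** Theorem 1.1 contains [7, Theorem 1.5]. Both sets of hypotheses there imply $u\ge0$ in $\mathbb R^N$, by [7, Lemma 3.2]. Take $V=c_-$ and use Proposition 1.4(1). For $x$ near $0$ in the interior ball, apply Theorem 1.1(2) to the ball of radius $2|x|$ that is internally tangent to it at the boundary point nearest to $x$.

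**Remark 1.6.** The series depends only on $\Omega\cap B_1^+$. So, for an arbitrary $\Omega$ with $0\in\partial(\Omega\cap H)$, it converges exactly when Hopf's lemma holds at $0$ in $\Omega\cap B_1^+$. For the same reason, Theorem 1.2 needs some exterior hypothesis: consider a ball that is not tangent to $\partial H$. We do not claim that (1.3) is the weakest such hypothesis.

We now compare with earlier work. For $p\ne2$, the lower bounds of order $s$ that we know of assume an interior ball or a $C^{1,1}$ boundary [6, 7, 11, 13, 21]. Ataei [2] compares supersolutions with the torsion function in Wiener regular sets, which does not identify the rate. Biswas and Quaas [3] find the optimal exponent at conical points. Nyström [20] proves a boundary Harnack inequality in Reifenberg flat domains for $2\le p<2/(1-s)$. To our knowledge, even the sufficiency of the interior Dini condition is new for $p\neq2$.

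For $p=2$, see Greco and Servadei [9] for interior balls and Grube [10] for the interior $C^{1,\mathrm{Dini}}$ condition. Our series is modelled on Aikawa's criterion for minimal thinness [1], and the integral in Proposition 1.4(2) is Burdzy's [5]. Kim, Song and Vondraček [16, 17] extended both tests to linear nonlocal operators. For local equations, see [19] on the $p$-Laplacian in Dini domains, and [22] and its references on singular potentials. In the Wiener criterion for regular points [15], the capacities carry the power $1/(p-1)$. In $\mathcal S$ the power is $1$ for every $p$.

The linear theory of minimal thinness relies on Green and Martin kernels, which are unavailable here. We work instead with an identity for $u/h$, in the spirit of the Picone inequality [4] and the ground state representation [8]. We combine it with a choice of levels and test functions that goes back to Kilpeläinen and Malý [14]; see [18] for the nonlocal setting. The barriers adapt those of Iannizzotto, Mosconi and Squassina [12, 13].

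## 2. Preliminaries

Unless otherwise indicated, $c,C>0$ and the constants implicit in $\simeq$ depend only on $N,s,p$. Inequalities between functions hold a.e. We use the elementary estimate
$$J(a+t)-J(a)\simeq t(|a|+t)^{p-2}\simeq t(|a+t|+t)^{p-2}\qquad(a\in\mathbb R,\ t>0).\tag{2.1}$$

If $\phi=(v_1-v_2)_+$, the integrand of $\mathcal E(v_1,\phi)-\mathcal E(v_2,\phi)$ is nonnegative. Hence, for $D\subset\{v_1\le v_2\}$,
$$\mathcal E(v_1,\phi)-\mathcal E(v_2,\phi)\ge2\int\phi(x)\int_D\big[J(v_2(x)-v_1(y))-J(v_2(x)-v_2(y))\big]k\,dy\,dx.\tag{2.2}$$

The function $h$ satisfies
$$|h(x)-h(y)|\le|x-y|^s,\qquad\int_{|x-y|\le|x_N|/2}|h(x)-h(y)|^pk\,dy\le C.\tag{2.3}$$
Thus $\int_{B_1(x)}|h(x)-h(y)|^pk\,dy\le C(1+|\log|x_N||)$, and $h\in W^{s,p}_{loc}(\mathbb R^N)$.

If $\varphi$ is admissible for $Q$, its interaction with the complement of $Q^*$ gives
$$\int\varphi^p\le C\ell(Q)^{sp}[\varphi]^p.\tag{2.4}$$
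Using this for the lower bound and a smooth cutoff for the upper bound, we get
$$c\Big(|Q\setminus\Omega|+\int_{Q\cap\Omega}\min\{1,x_N^{sp}V\}\Big)\le\Gamma(Q)\le C|Q|\qquad(Q\in\mathcal W).\tag{2.5}$$
Define
$$\gamma(r)=r^{-N}\sum_{Q\in\mathcal W,\ Q\cap\overline B_r\ne\emptyset}\Gamma(Q).$$
Then $\gamma\le C$, and $\mathcal S<\infty$ implies $\sum_{j\ge0}\gamma(2^{-j})<\infty$. Replacing $\Omega,Q,V$ by $\Omega/r$, $Q/r$, $r^{sp}V(r\,\cdot)$ multiplies $\Gamma$ by $r^{-N}$. Dilations by powers of $2$ preserve $\mathcal W$.

The next lemma is a quantitative form of the change of variables in [12, Section 3].

**Lemma 2.1.** *Let $d\in C^2(\mathbb R^N)$ satisfy $|\nabla d-e_N|+|D^2d|\le\varepsilon\le1/2$. Then $d_+^s\in W^{s,p}_{loc}(\mathbb R^N)$, and*
$$|\mathcal E(d_+^s,\phi)|\le C\varepsilon\|\phi\|_{L^1}$$
*for all $\phi\in W^{s,p}(\mathbb R^N)$ with compact support in $\{d>0\}$. In particular, $(-\Delta_p)^sh=0$ weakly in $H$.*

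*Proof.* Put $I(\tau)=\int_{|t-1|>\tau}J(1-t_+^s)|1-t|^{-1-sp}dt$. Substituting $1/t$ for $t>1$, we find, as $\tau\to0$,
$$I(\tau)=\frac1{sp}+\int_0^{1-\tau}\frac{(1-t^s)^{p-1}(1-t^{s-1})}{(1-t)^{1+sp}}dt+O(\tau^{p-sp})=O(\tau^{p-sp}).$$
The last step holds because the integrand is the derivative of $(sp)^{-1}(1-t^s)^p(1-t)^{-sp}$.

Let $\Psi$ be the inverse of the bi-Lipschitz map $x\mapsto(x',d(x))$. Then $d_+^s\circ\Psi=h$, which gives the first assertion. By density we may take $\phi$ smooth. The change of variables turns $k$ into
$$\tilde k(X,Y)=|\Psi(X)-\Psi(Y)|^{-N-sp}\det D\Psi(X)\det D\Psi(Y),$$
and
$$\mathcal E(d_+^s,\phi)=2\lim_{\tau\to0}\int\phi(\Psi(X))\int_{|X-Y|>\tau}J(h(X)-h(Y))\,\tilde k\,dY\,dX.$$
Set $k_X(Z)=|D\Psi(X)Z|^{-N-sp}(\det D\Psi(X))^2$. Then
$$|\tilde k(X,Y)-k_X(Y-X)|\le C\varepsilon\min\{1,|X-Y|\}\,k(X,Y).$$
By (2.3), replacing $\tilde k$ by $k_X$ changes the inner integral by at most $C\varepsilon\int_0^\infty\min\{1,r\}r^{-1-s}dr$. Since $k_X$ is even and homogeneous, the new inner integral equals
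$$\frac{X_N^{-s}}2\int_{\mathbb S^{N-1}}k_X(\theta)\,|\theta_N|^{sp}\,I(\tau|\theta_N|/X_N)\,d\theta .$$
This tends to $0$ locally uniformly in $H$. ∎

### 2.1. Estimates for a weighted kernel

For $x,y\in H$ we always write $A=h(x)$ and $B=h(y)$. Set $\Phi_0=0$ and
$$\Phi_r=\Phi_r(x,y)=AB\,r\,\big(|A-B|+(A+B)r\big)^{p-2}\qquad(r>0).$$
This is increasing in $r$, and $\Phi_{2r}\le C\Phi_r$. Fix $b=b(p)$ with $\max\{1,p-1\}<b<p$. For $0\le r\le1$,
$$AB\int_1^{1+r}J'(A-B\tau)\,d\tau\simeq\Phi_r,\qquad AB\int_{\{\tau>1:\ 1-1/\tau\le r\}}J'(A-B\tau)\,\tau^{-b}d\tau\le C\Phi_r.\tag{2.6}$$
The first estimate follows from (2.1), and it implies the second when $r\le1/2$. When $r>1/2$, use $\int_{2^i}^{2^{i+1}}J'(A-B\tau)d\tau\simeq2^i(A+2^iB)^{p-2}$ and sum over $i\ge0$.

We also fix
$$\sigma=\max\{s,\,2-p(1-s)\},\qquad \nu=\begin{cases}0&\text{if }\sigma<1,\\1&\text{if }\sigma\ge1,\end{cases}\qquad\kappa=1+\nu-\sigma\in(0,1],$$
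$$\lambda=\frac{s}{3(N+s)},\qquad\mu=2\lambda\nu,\qquad\beta=s\min\{1,p-1\}.$$
Let $\chi(x)=\min\{1,(2-|x|)_+\}$ and $\eta=\chi^{2p+4}$, and put
$$\eta^\sharp(x,y)=\frac{|\eta(x)-\eta(y)|}{\max\{\eta(x),\eta(y)\}}\qquad(0/0=0).$$

**Lemma 2.2.** *Let $0<\theta\le1$.*

*(i) Let $x\in B_3^+$, $z>0$, $t\ge1$ and $r(y)=\min\{z,\eta^\sharp,\eta^\sharp zt^\lambda\}$. Then*
$$\int_{H\cap B_\theta(x)}|\eta(x)-\eta(y)|\,\Phi_{r(y)}\,k\,dy\le C\theta^\kappa Az\,(1+\eta(x)t^\mu).$$

*(ii) Let $0\le z\le1$. For $x\in B_3^+$ we have $\int_{H\setminus B_\theta(x)}\Phi_zk\,dy\le C_\theta Az$. For all $x\in H$ and measurable $S\subset B_2^+$,*
$$\int_{S\setminus B_\theta(x)}\Phi_zk\,dy\le C_\theta|S|^{\beta/s}Az\,(1+|x|)^{-N-s-\beta}.$$

*(iii) There is $c_0>0$ with the following property. If $f\ge0$ and $\int_{B_4^+}fh\le c_0$, then for $x\in B_2^+$, $T\ge1$ and $0\le z\le1$,*
$$\int_{\{y\in B_4^+:\ f(y)\le T\}}(1+f(y))^{-\lambda}\,\Phi_zk\,dy\ge cAzT^\mu.$$

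*Proof.* If $p<2$, distinguishing whether or not $A\in[B/2,2B]$ gives
$$\Phi_r\le ArB|A-B|^{p-2}\le CArB^{p-1}\Big(1+\Big(\frac{|x_N-y_N|}{y_N}\Big)^{p-2}\Big).\tag{2.7}$$
The singularity is integrable because $p>1$.

For $r\le1$, let $I_\ell(r)$ be the integral of $\Phi_rk$ over the shell $\{y\in H:\ell/2<|x-y|\le\ell\}$. If $x_N\le2\ell$, then $A,B\le C\ell^s$ on the shell. If $x_N>2\ell$, then $B\simeq A$ and $|A-B|\le CA\ell/x_N$. Using (2.7) when $p<2$, we obtain
$$I_\ell(r)\le\begin{cases}CAr\ell^{-s}&\text{if }x_N\le2\ell,\\ Cr\,(x_N/\ell)^{2-p(1-s)}(1+rx_N/\ell)^{(p-2)_+}&\text{if }x_N>2\ell.\end{cases}\tag{2.8}$$
In particular, $I_\ell(r)\le CAr\ell^{-\sigma}(1+r/\ell)^p$ when $x_N\le3$ and $\ell\le1$.

(i) Consider a shell with $\ell\le\theta$. If $\chi(x)\le2\ell$, then $|\eta(x)-\eta(y)|\le C\ell^{2p+4}$ and $r(y)\le\min\{1,z\}$. So the shell contributes at most $CAz\ell^\kappa$.

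If $\chi(x)>2\ell$, then
$$|\eta(x)-\eta(y)|\le C\chi(x)^{2p+3}\ell,\qquad r(y)\le\min\Big\{1,\ \frac{C\ell}{\chi(x)},\ z\Big(\frac{Ct^\lambda\ell}{\chi(x)}\Big)^\nu\Big\}.$$
The contribution is then at most $CAz\chi(x)^{p+2}t^{\lambda\nu}\ell^\kappa\le CAz(1+\eta(x)t^\mu)\ell^\kappa$. Now sum over $\ell=2^{-i}\theta$.

(ii) The first bound follows by summing (2.8). For the second, note that $k\le C_\theta(1+|x|)^{-N-sp}$ on the domain of integration. If $p\ge2$, use $\Phi_z\le CAz(1+|x|)^{s(p-2)}$. If $p<2$, use (2.7) and $\int_S|x_N-y_N|^{p-2}dy\le C|S|^{p-1}$.

(iii) Let $\ell=T^{-\nu/(N+s)}$ and $D=B_{\ell/4}(x+\ell e_N)\subset B_4^+$. For small $c_0$, Chebyshev's inequality gives
$$|D\cap\{f>T^\nu\}|\le Cc_0\ell^{-s}T^{-\nu}\le|D|/2.$$
We claim that $\Phi_z\ge cAz\ell^{s(p-1)}$ on $D$. For $p\le2$ this follows from $B\ge A$ and $B\ge c\ell^s$. For $p>2$, the bound $B-A\ge cB\ell/y_N$ gives
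$$\Phi_z\ge cAz\,\ell^{s(p-1)}(y_N/\ell)^{2-p(1-s)-s}.$$
If $\nu=1$, the last exponent is positive. If $\nu=0$, then $y_N\simeq\ell=1$. This proves the claim. The integral is therefore at least $cAz\ell^{-s}T^{-\lambda\nu}=cAzT^\mu$. ∎

## 3. Strong minimum principle

In this section, $u\ge0$ in $\mathbb R^N$ is a weak supersolution of (1.1) with $\Lambda=0$. The first lemma is essentially [7, Theorem 1.2]. We include a proof for our class of supersolutions.

**Lemma 3.1.** *Either $u>0$ a.e. in $\Omega$, or $u=0$ a.e. in $\mathbb R^N$.*

*Proof.* Let $0\le\zeta\in C_c^\infty(\Omega)$ and $\phi_n=\zeta^p(u+1/n)^{1-p}$. The discrete Picone inequality [4, Proposition 4.2] states that
$$P_n:=|\zeta(x)-\zeta(y)|^p-J(u(x)-u(y))(\phi_n(x)-\phi_n(y))\ge0.$$
Testing with $\phi_n$ gives $\iint P_nk\le[\zeta]^p+\int V\zeta^p$. On the pairs with $u(x)=0$, $\zeta(x)>0$ and $u(y)>0$ we have $P_n\to\infty$. By Fatou's lemma these pairs form a null set. Since $\zeta$ is arbitrary, the lemma follows. ∎

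The next lemma is a quantitative minimum principle at the boundary. It is essential that all its terms are linear.

**Lemma 3.2.** *Let $X=\int_H(h-u)_+(1+|x|)^{-N-s-\beta}dx$. For every $\varepsilon>0$ there is $K=K(\varepsilon,N,s,p)$ such that*
$$\int_{B_1^+}\big((1-KX)h-u\big)_+\le\varepsilon X+C\gamma(2).$$

*Proof.* We may assume $0<KX<1$. Put $\delta=KX/2$. We replace $u$ by the supersolution $u+1/n$, keeping $X$ as an upper bound for the corresponding integral, and let $n\to\infty$ at the end. On $H$ define
$$w=u/h,\qquad z=(1-w)_+,\qquad t=z/\delta,\qquad\psi=1-\max\{1,t\}^{-\lambda}.$$
Since $\int_{B_4^+}th\le C/K$, Lemma 2.2(iii) applies to $f=t$ when $K$ is large. Also, the measure of $S=B_2^+\cap\{t>1\}$ tends to $0$ as $K\to\infty$, uniformly in $u$.

*Step 1: the test functions.* Only finitely many $Q\in\mathcal W$ meet $\overline B_2\cap\{h\ge1/n\}$. For these cubes choose admissible $\varphi_Q$ such that the sum of the expressions defining $\Gamma(Q)$ is at most $\bar\gamma:=2^N\gamma(2)+1/n$. Set
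$$\xi=\min\{1,\ \min_Q2(1-\varphi_Q)\},\qquad G=\psi\eta\xi^p\ \text{ in }H,\qquad G=0\ \text{ outside }H.$$
Then $G\in W^{s,p}(\mathbb R^N)$ has compact support in $\Omega\cap H$, and $\int Vh^pG\le C\bar\gamma$. By (2.4), $|\{\xi<1\}|\le C\bar\gamma$. The supersolution inequality and Lemma 2.1 give
$$\iint Pk:=\mathcal E(h,hG)-\mathcal E(u,hw^{1-p}G)\le C\bar\gamma,\tag{3.1}$$
where $Pk$ denotes the difference of the two integrands.

The function $P$ is symmetric. If $x\in H$ and $y\notin H$, then $P=AG(x)[J(A)-J(A-u(y)/w(x))]\ge0$. If $x,y\in H$ and $q=w(y)/w(x)$, then
$$\begin{aligned}P&=A\,[J(A-B)-J(A-Bq)]\,G(x)-B\,[J(A-B)-J(A/q-B)]\,G(y)\\&=AB\int_1^qJ'(A-B\tau)\,\big[G(x)-\tau^{-p}G(y)\big]\,d\tau,\end{aligned}\tag{3.2}$$
as one checks by differentiating in $q$.

By symmetry it suffices to treat $q>1$. Then $\Delta\psi:=\psi(x)-\psi(y)\ge0$, and $P=0$ unless $t(x)>1$. We decompose
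$$G(x)-\tau^{-p}G(y)=\tfrac12\xi(x)^p\eta(x)\Delta\psi-\xi(x)^p\,\Theta-\tau^{-b}\psi(y)\eta(y)\big[\tau^{b-p}\xi(y)^p-\xi(x)^p\big],$$
where
$$\Theta=\psi(y)\big(\tau^{-b}\eta(y)-\eta(x)\big)-\tfrac12\eta(x)\Delta\psi.$$
Insert this in (3.2) and replace the two subtracted terms by their positive parts. This gives $P\ge P_0-P_1-P_2$, with each $P_i\ge0$.

*Step 2: the gain $P_0$.* Suppose $t(x)\ge2$ and $t(y)\le t(x)/2$. Then $q-1\ge z(x)/2$ and $\Delta\psi\ge c(1+t(y))^{-\lambda}$. By (2.6) and Lemma 2.2(iii),
$$\iint P_0k\ge cY,\qquad Y:=\int_{\{t\ge2\}}\xi^p\eta\,hz\,t^\mu<\infty.$$

*Step 3: the error $P_1$.* Suppose $\Theta>0$ at some $\tau\in(1,q)$. Then $y\in S$, $\eta(x)=(1-\eta^\sharp)\eta(y)$ and $\Theta\le\tau^{-b}|\eta(x)-\eta(y)|$. We claim that
$$1-1/\tau\le C\min\{z(x),\ \eta^\sharp,\ \eta^\sharp z(x)t(x)^\lambda\}.\tag{3.3}$$
First, $w(y)<1$ gives $1-1/\tau\le1-w(x)/w(y)\le z(x)$. Second, $\tau^{-b}>1-\eta^\sharp$ and $b>1$ give $1-1/\tau\le\eta^\sharp$. This also gives the third bound when $z(x)>1/2$.

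If $z(x)\le1/2$, then $1-1/\tau\le2(z(x)-z(y))$. Moreover $(1-\eta^\sharp)\Delta\psi\le2\eta^\sharp$ and $\Delta\psi\le1$, so
$$\lambda\,\frac{z(x)-z(y)}{z(x)t(x)^\lambda}\le\Delta\psi\le3\eta^\sharp.$$
This proves (3.3).

By (2.6), $P_1\le C\xi(x)^p\mathbf 1_S(y)|\eta(x)-\eta(y)|\Phi_r$, where $r$ is the minimum in (3.3). Lemma 2.2(i) and (ii) now yield
$$\iint P_1k\le C\theta^\kappa(X+Y)+C_\theta|S|^{\beta/s}X.$$

*Step 4: the error $P_2$.* This term vanishes unless $\xi(x)<\xi(y)$. In that case put $r=1-\xi(x)/\xi(y)$. The bracket $\tau^{b-p}\xi(y)^p-\xi(x)^p$ is at most $pr\,\xi(y)^p$, and it is positive only if $1-1/\tau\le pr/(p-b)$. So (2.6) gives $P_2\le C\xi(y)^pr\Phi_r$. Hence
$$P_2\le\begin{cases}C|A-B|^p+CA^p(\xi(y)-\xi(x))^p&\text{if }|x-y|\le x_N/2,\\ CA|x-y|^{s(p-1)}&\text{if }|x-y|>x_N/2.\end{cases}$$
Choose $Q$ with $\xi(x)=2(1-\varphi_Q(x))$. Then $x\in Q^*$ and $\xi(y)-\xi(x)\le2|\varphi_Q(x)-\varphi_Q(y)|$. Integrating first in $y$ and using (2.3), we get
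$$\iint P_2k\le C|\{\xi<1\}|+C\sum_Q\ell(Q)^{sp}[\varphi_Q]^p\le C\bar\gamma.$$

*Step 5: conclusion.* By (3.1) and Steps 2–4,
$$Y\le C\theta^\kappa(X+Y)+C_\theta|S|^{\beta/s}X+C\bar\gamma.$$
Choosing first $\theta$ small and then $K$ large gives $Y\le\varepsilon X+C\bar\gamma$. Finally,
$$\int_{B_1^+}((1-2\delta)h-u)_+\le\int_{B_1^+\cap\{t\ge2\}}hz\le Y+|\{\xi<1\}|.$$
Letting $n\to\infty$ completes the proof. ∎

## 4. A Hopf lemma

We now iterate Lemma 3.2 over a geometric sequence of scales.

*Proof of Theorem 1.1.* Assume that $u$ is nontrivial.

*Part 1.* Define
$$X(a,r)=r^\beta\int_H(h-u/a)_+\,(r+|x|)^{-N-s-\beta}dx.$$
This is the quantity $X$ of Lemma 3.2 for the function $u(r\,\cdot)/(ar^s)$, and it is nondecreasing in $a$. Fix a power of two $\rho$ with $2^{N+s+\beta}\rho^\beta\le1/4$. Let $K$ correspond to $\varepsilon=\rho^{N+s}/8$ in Lemma 3.2.

Let $r$ be a power of two. Suppose that $X=X(a,r)\le1/(2K)$, and put $a'=(1-KX)a$. We split the integral defining $X(a',\rho r)$ at $|x|=r$, and apply the rescaled Lemma 3.2 to the inner part:
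$$X(a',\rho r)\le\tfrac14X+2\rho^{-N-s}\big(\varepsilon X+C\gamma(2r)\big)\le\tfrac12X+C_*\gamma(2r).\tag{4.1}$$

To start the iteration, note that Lemma 3.1 gives
$$\lim_{a\to0}X(a,r)\le r^\beta\int_{H\setminus\Omega}h\,(r+|x|)^{-N-s-\beta}dx.$$
The right-hand side tends to $0$ with $r$, because $|B_r^+\setminus\Omega|\le Cr^N\gamma(r)=o(r^N)$ by (2.5). So we can choose a small power of two $r_0$, and then $a_0>0$, such that
$$X(a_0,r_0)+C_*\sum_{j\ge0}\gamma(2r_j)\le\frac1{4K},\qquad r_j=\rho^jr_0.$$
Put $X_j=X(a_j,r_j)$ and $a_{j+1}=(1-KX_j)a_j$. By induction, (4.1) applies at every step and $\sum_jX_j\le1/(2K)$. Thus $a_j\ge a:=a_0/2$ and $X_j\to0$. For $r_{j+1}<r\le r_j$ we have
$$r^{-N-s}\int_{B_r^+}(h-u/a)_+\le CX_j,$$
which proves (1.2).

*Part 2.* Here constants may depend on $K$. Replace $u$ by $\rho^{-s}u(\rho\,\cdot)$. The ball becomes a unit ball $B_1(y)\subset B_K$ on which $V\le K$. By (1.2), the set $D=B_1(2e_N)\cap\{u\ge a/2\}$ has measure at least $|B_1|/2$ when $\rho_0$ is small.

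Let $T\in W_0^{s,p}(B_1(y))$ solve $(-\Delta_p)^sT=1$. It is radial and continuous, and
$$T(x)\simeq(1-|x-y|)_+^s$$
by [12, Theorems 1.1 and 4.4] and [7, Theorem 1.4 and Lemma 4.1]. Hence $\phi=(\varepsilon T-u-1/n)_+$ has compact support in $B_1(y)$, and $u+1/n\le C\varepsilon$ wherever $\phi>0$.

If $\varepsilon/a$ is small, then (2.2) with $v_1=\varepsilon T$ and $v_2=u+1/n$ gives
$$c\,a^{p-1}\int\phi\le\mathcal E(\varepsilon T,\phi)-\mathcal E(u,\phi)\le C\varepsilon^{p-1}\int\phi.$$
So $\phi=0$ for some $\varepsilon>0$ independent of $n$, $\rho$ and $y$. Let $n\to\infty$ and scale back. ∎

## 5. Failure of the Hopf lemma

We first work at unit scale, under the following assumption.

**(H)** The set $U\subset B_8^+$ is open, $0\le u\le h$ in $\mathbb R^N$, and $\zeta u\in W_0^{s,p}(U)$ for all $\zeta\in C_c^\infty(B_8)$. Moreover, $u$ is a weak subsolution of (1.1) in $U$ with $\Lambda=\varepsilon>0$.

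In the next two lemmas $\Gamma$ is computed with $U$ in place of $\Omega$, and
$$m=\int_{B_4^+}(h-u).$$

Suppose that $\phi\in W^{s,p}(\mathbb R^N)$ has compact support in $B_8$ and $0\le\phi\le Mu$ for some $M$. Take $0\le\zeta\in C_c^\infty(B_8)$ equal to $1$ on its support, and $u_n\in C_c^\infty(U)$ converging to $\zeta u$. Then
$$\phi_n:=\min\{\phi,M(u_n)_+\}\to\phi\quad\text{in }W^{s,p}(\mathbb R^N).\tag{5.1}$$
Hence $\phi$ may be used in the subsolution inequality, by Fatou's lemma. It may also be used in Lemma 2.1, provided $U\subset\{d>0\}$.

**Lemma 5.1.** *Assume (H), and let $\ell_0\ge0$. Let $\mathcal F$ be the family of cubes $Q\in\mathcal W+\ell_0e_N$ with $\ell(Q)\ge\ell_0$ and $Q^*\subset B_{1/8}$. Then*
$$\sum_{Q\in\mathcal F}\Gamma(Q)\le C(m+\varepsilon).$$

*Proof.* Put $\delta=\varepsilon+m/c_0$. On $H$ define
$$w=u/h,\qquad z=1-w,\qquad t=z/\delta,\qquad\psi=1+w+(1+t)^{-\lambda}\in[1,3],\qquad G=\eta\psi.$$
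Note that $\int_{B_4^+}th\le c_0$.

*Step 1: an energy estimate.* The functions $uG$ and $hw^pG$, extended by zero, are $\eta$ times Lipschitz functions of $(u,h)$. Both are bounded by $3u$. Therefore
$$\iint Pk+\int_U Vu^pG\le C\varepsilon,\qquad\text{where}\quad\iint Pk:=\mathcal E(u,uG)-\mathcal E(h,hw^pG).$$
The symmetric function $P$ vanishes unless $x,y\in H$ and $w(x)\ne w(y)$.

Suppose $w:=w(x)<w':=w(y)$, and put $\Delta=w'-w$. Then
$$P=R\,G(x)+F\,(G(y)-G(x)),$$
where $F=Bw'[J(Aw'-Bw')-J(Aw-Bw')]$ and
$$\begin{aligned}R&=|Aw-Bw'|^p-J(A-B)(Aw^p-Bw'^p)\\&=ABw'\int_w^{w'}J'(A\tau-Bw')\big(1-(w/\tau)^p\big)\,d\tau\ \ge0.\end{aligned}\tag{5.2}$$
To check the integral formula, write $F=ABw'\int_w^{w'}J'(A\tau-Bw')d\tau$ and $F-R=ABw\int_w^{w'}J'(Aw-B\tau)d\tau$. If $w>0$, substitute $\tau\mapsto ww'/\tau$ in the last integral. The case $w=0$ is immediate.

By (2.1), $F\le C\Phi_\Delta$, and $F\ge c\Phi_\Delta$ if $w'\ge1/2$. With $\Delta\psi=\psi(y)-\psi(x)\ge0$, write
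$$G(y)-G(x)=\tfrac12\eta(x)\Delta\psi-\Theta,\qquad\Theta=\psi(y)(\eta(x)-\eta(y))-\tfrac12\eta(x)\Delta\psi.$$
If $t(x)\ge2$ and $t(y)\le t(x)/2$, then $w'\ge1/2$, $\Delta\ge z(x)/2$ and $\Delta\psi\ge c(1+t(y))^{-\lambda}$. So Lemma 2.2(iii) gives
$$\iint_{w(x)<w(y)} F\,\eta(x)\Delta\psi\,k\ge cY,\qquad Y:=\int_{\{t\ge2\}}\eta\,hz\,t^\mu<\infty.$$
If $\Theta>0$, then $x\in B_2^+$, $\Theta\le3|\eta(x)-\eta(y)|$ and
$$\Delta+\frac{\lambda\Delta}{(z(x)+\delta)(1+t(x))^\lambda}\le\Delta\psi\le6\eta^\sharp.$$
Also $\Delta\le z(x)$. We apply Lemma 2.2(i) with $z(x)+\delta$ and $1+t(x)$, and Lemma 2.2(ii) with $z(x)$. This gives
$$\iint_{w(x)<w(y)} F\,\Theta_+k\le C\theta^\kappa Y+C_\theta\delta.$$
Fix $\theta$ small enough to absorb the term in $Y$. The first line of (5.2) defines $R$ as a symmetric function on $H\times H$, so we conclude that
$$\iint_{B_1^+\times B_1^+}Rk+\int_{U\cap B_1}Vu^p\le C\delta.\tag{5.3}$$

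We need two lower bounds for $R$. Let $n=\max\{p,2\}$. When $A\simeq B$,
$$A^p|z(x)-z(y)|^n\le CR,\qquad A^p|z(x)-z(y)|^p\le C\big(R+|A-B|^p\big).\tag{5.4}$$
For the first, restrict the integral in (5.2) to $\tau\ge(w+w')/2$, where $w'(1-(w/\tau)^p)\ge\Delta/2$, and use (2.1). For the second, use Young's inequality in the first line of (5.2), together with
$$|Aw-Bw'|\ge A\Delta-|A-B|,\qquad|Aw^p-Bw'^p|\le pA\Delta+|A-B|.$$

*Step 2: a Hardy inequality.* Let $E=\{0<x_N<1/8,\ |x'|<1/4+x_N\}$. For $\xi\in B_1(2e_N)$ put $T_\xi x=x+x_N\xi$. This linear map has determinant greater than $2$, and it sends $E$ into $E\cup(B_1\cap\{x_N\ge1/8\})$. On the second set, $\int z^n\le Cm$. Therefore
$$\|z\|_{L^n(E)}\le\|z-z\circ T_\xi\|_{L^n(E)}+2^{-1/n}\|z\|_{L^n(E)}+C\delta^{1/n}.$$
Absorb the middle term, raise to the power $n$ and average over $\xi$. By (5.4) and (5.3),
$$\int_Ez^n\le C\int_Ex_N^{-N}\int_{B_{x_N}(x+2x_Ne_N)}|z(x)-z(y)|^n\,dy\,dx+C\delta\le C\delta.$$
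In particular, $Z=B_{1/8}^+\cap\{w<1/2\}$ satisfies $|Z|\le C\delta$.

*Step 3: the capacities.* Let $Q\in\mathcal F$ and $\ell=\ell(Q)$, so that $x_N\simeq\ell$ on $Q^*$. Take a smooth cutoff $\chi_Q$ equal to $1$ near $Q$, supported in the concentric cube of side $3\ell/2$, with $|\nabla\chi_Q|\le C/\ell$.

Apply (5.1) to $\phi=\eta u$. The functions $\varphi_i=\chi_Q(1-2\phi_i/h)_+$ are admissible for $Q$ and satisfy $1-\varphi_i\le2w$ on $Q$. They converge in $W^{s,p}$ to $\chi_Qv$, where $v=(1-2w)_+$. Hence
$$\Gamma(Q)\le C|Z\cap Q^*|+C\ell^{sp}\iint_{Q^*\times Q^*}|v(x)-v(y)|^pk+C\int_{Q\cap U}Vu^p.$$
The difference $v(x)-v(y)$ vanishes unless $x$ or $y$ lies in $Z$. By (5.4) and (2.3), the middle term is at most $C\iint_{Q^*\times Q^*}Rk+C|Z\cap Q^*|$. The cubes $Q^*$ have bounded overlap, so summing and using (5.3) and Step 2 proves the lemma. ∎

Next we turn the deficit $m$ into a pointwise improvement.

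**Lemma 5.2.** *There is $\varepsilon_0>0$ with the following property. Assume (H) with $\varepsilon\le\varepsilon_0$. Suppose that $U\subset\{x_N>g(x)\}$, where $g\in C_c^\infty(B_1)$ and $\|g\|_{C^2}\le\varepsilon$. Then*
$$u\le\exp(C\varepsilon-cm)\,(x_N-g)_+^s\quad\text{in }B_1.$$

*Proof.* We make the same comparison twice, with a cutoff $0\le\zeta\le1$, a function $g_0$ and a set $D$. Let $D'=B_{1/2}(6e_N)$. The two choices are:

- $\zeta\in C_c^\infty(B_1(6e_N))$ with $\zeta=1$ on $D'$, $g_0=0$ and $D=B_4^+$;
- $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$, $g_0=g$ and $D=D'$.

Put $m_D=\int_D(h-u)\le C$, and define
$$d=(x_N-g_0)(1-c'm_D\zeta),\qquad v=(1+K\varepsilon)\,d_+^s,\qquad\phi=(u-v)_+.$$
Here $c'$ is small, $K$ is large, and $\varepsilon_0\le1/K$ is small. Outside $\operatorname{supp}\zeta$, and in particular on $D$, we have $v=(1+K\varepsilon)h\ge u$. So $\phi$ is a permitted test function for both $u$ and $v$.

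For $x\in\operatorname{supp}\zeta$ and $y\in D$, the heights $x_N$ and $y_N$ differ by at least $1$. Hence $|v(x)-v(y)|\simeq1$, and (2.1) gives
$$J(v(x)-u(y))-J(v(x)-v(y))\ge c\,(v(y)-u(y)).$$
By (2.2) and Lemma 2.1,
$$c\,(K\varepsilon+m_D)\int\phi\le\mathcal E(u,\phi)-\mathcal E(v,\phi)\le C(\varepsilon+c'm_D)\int\phi,$$
with $c,C$ independent of $K$ and $c'$. For large $K$ and small $c'$ this forces $\phi=0$, that is, $u\le v$.

The first choice now gives $m_{D'}\ge cm-C\varepsilon$. The second then gives the assertion. ∎

*Proof of Theorem 1.2.* Let $\rho$ and then $r_0$ be small powers of two, with $2^{p-1}\rho^{2s}\le1/2$. Put
$$r_j=\rho^{2j}r_0,\qquad\omega_j=3\omega(2r_j),\qquad h_j(x)=(x_N+\omega_jr_j)_+^s,\qquad\gamma_j=c_1\gamma(c_N\rho r_j).$$
Here $c_N$ is so small that $Q^*\subset B_{1/16}$ whenever $Q\in\mathcal W$ meets $\overline B_{c_N}$. The constant $c_1=c_1(N,s,p)$ is small, and in particular $\gamma_j\le\log2$. The Dini condition gives $\sum_j\omega_j<\infty$. Define
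$$\varepsilon_j=C_1\rho^s\Big(2^{-j}+\sum_{i<j}2^{i-j}\gamma_i\Big)+C_\rho\sum_{i\le j}2^{i-j}\omega_i,\qquad M_{j+1}=M_j\exp(C_2\varepsilon_j-\gamma_j).$$
The constants are determined below, and $C_1,C_2$ do not depend on $\rho$. We choose $\rho=\rho(N,s,p)$ and then $r_0$ so that
$$C_1C_2\rho^s\le\tfrac12,\qquad\omega_0\le\rho^2,\qquad\varepsilon_j\le\varepsilon_0\quad\text{for all }j.$$

We claim that, for large $M_0$,
$$u\le M_jh_j\quad\text{in }B_{r_j}\qquad\text{for all }j\ge0.\tag{5.5}$$
By (1.3), $h_0$ has a positive lower bound on $\Omega\cap B_{r_0}$. So (5.5) holds for $j=0$ when $M_0$ is large. We also require $M_0r_0^s\ge\|u\|_\infty$ and $M_0^{p-1}\ge\Lambda$.

*Step 1: rescaling.* Assume (5.5) up to the index $j$. Put $\ell_0=\omega_j/\rho\le\rho$ and
$$\tilde u(x)=\frac{u(\rho r_j(x-\ell_0e_N))}{M_j(\rho r_j)^s},\qquad U=B_8\cap\Big(\frac{\Omega}{\rho r_j}+\ell_0e_N\Big).$$
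By (1.3), $U\subset B_8^+$. Since $M_j\ge2^{-j}M_0$, the function $\tilde u$ is a subsolution in $U$, for the rescaled potential, with right-hand side
$$\Lambda(\rho r_j)^sM_j^{1-p}\le\rho^s2^{-j}.$$
Let $R_i=r_i/(\rho r_j)$ and $L_i=\exp(\gamma_i+\dots+\gamma_{j-1})\le2^{j-i}$. Then $R_j=1/\rho$, and
$$\tilde u\le h\ \text{ in }B_{R_j/2},\qquad\tilde u\le L_i(x_N+\omega_iR_i)_+^s\ \text{ in }B_{R_i/2}\ \ (i<j),\qquad\tilde u\le2^jR_0^s\ \text{ in }\mathbb R^N.$$

*Step 2: truncation.* Let $\bar u=\min\{\tilde u,h\}$, which equals $\tilde u$ in $B_{R_j/2}\supset B_{16}$. Passing from $\tilde u$ to $\bar u$ increases the right-hand side in $U$ by at most $C\mathcal T$, where
$$\mathcal T=\sup_{0\le a\le8^s}\int_{|y|\ge R_j/2}\big[J(a-h(y))-J(a-\tilde u(y))\big]_+|y|^{-N-sp}dy.$$
To estimate $\mathcal T$ we use the following bound, valid for $a,\alpha\in[0,1]$ and $L\ge1$:
$$\int_{B_1}\big[J(a-h(y))-J(a-L(y_N+\alpha)_+^s)\big]dy\le CL^{p-1}(\alpha+\log L).\tag{5.6}$$
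Indeed, let $f(t)=J(a)-J(a-t_+^s)\ge0$. The left-hand side is at most a constant times
$$\int_{-1}^1\big[f(L^{1/s}(t+\alpha))-f(t)\big]dt\le L^{-1/s}\int_1^{L^{1/s}(1+\alpha)}f\le CL^{p-1}(1+\alpha-L^{-1/s}).$$

Apply (5.6), rescaled, on each dyadic shell $B_R\setminus B_{R/2}$ with $R_{i+1}\le R\le R_i/2$, taking $L=L_i$ and $\alpha=\omega_i/\rho^2$. Outside $B_{R_0/2}$ use the global bound for $\tilde u$. We obtain
$$\mathcal T\le C\,2^{j(p-1)}R_0^{-s}+C\sum_{i<j}R_{i+1}^{-s}\,2^{(j-i)(p-1)}\Big(\frac{\omega_i}{\rho^2}+\sum_{l=i}^{j-1}\gamma_l\Big).$$
Since $R_i=\rho^{-2(j-i)-1}$ and $2^{p-1}\rho^{2s}\le1/2$, this gives
$$\mathcal T\le C\rho^s\Big(2^{-j}+\sum_{i<j}2^{i-j}\big(\gamma_i+\rho^{-2}\omega_i\big)\Big).$$
Thus, for suitable $C_1$ and $C_\rho$, the function $\bar u$ satisfies (H) with $\varepsilon=\varepsilon_j$.

*Step 3: improvement.* Fix $\zeta\in C_c^\infty(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Set
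$$g(x)=(\ell_0-\rho\,\omega_{j+1})\,\zeta\big((x-\ell_0e_N)/\rho\big)\ge0.$$
By (1.3) at the radius $2r_{j+1}$, we have $U\subset\{x_N>g\}$. If $C_\rho$ is large, then $\ell_0+\|g\|_{C^2}\le\varepsilon_j$.

The Whitney cubes that meet $\overline B_{c_N}$ and have side less than $\ell_0$ have total volume at most $C\ell_0$. By (2.5), the family in Lemma 5.1 therefore satisfies
$$\sum_{Q\in\mathcal F}\Gamma(Q)\ge c_N^N\,\gamma(c_N\rho r_j)-C\varepsilon_j,$$
where $\Gamma$ on the left refers to the rescaled data. For suitable $c_1$ and $C_2$, Lemmas 5.1 and 5.2 give
$$\tilde u\le\exp(C_2\varepsilon_j-\gamma_j)\,(x_N-g)_+^s\quad\text{in }B_1.$$
Restricted to $B_\rho(\ell_0e_N)$, this is (5.5) for $j+1$.

*Step 4: summation.* Since $C_1C_2\rho^s\le1/2$ and $\sum_j\omega_j<\infty$,
$$\log M_n\le C'-\tfrac12\sum_{j<n}\gamma_j,$$
with $C'$ independent of $n$. Let $r_{n+1}<r\le r_n$. Group the cubes according to $c_N\rho r_{j+1}<\operatorname{dist}(0,Q)\le c_N\rho r_j$ for $j<n$. The remaining cubes in $\mathcal S(r)$ contribute a bounded amount, by (2.5). Hence $\sum_{j<n}\gamma_j\ge c\,\mathcal S(r)-C''$, with $C''$ independent of $r$. Together with (5.5), this proves the theorem for $r\le r_0$. For $r>r_0$ it follows from the boundedness of $u$. ∎

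It remains to deduce the criterion and to evaluate the series.

*Proof of Corollary 1.3.* Theorem 1.1 shows that 1 implies 2, and 2 clearly implies 3.

Suppose $\mathcal S=\infty$. Let $u\ge0$ minimize
$$\frac1p[u]^p+\frac1p\int_\Omega V|u|^p-\int_\Omega u$$
over $W_0^{s,p}(\Omega)$. It solves (1.1) with $\Lambda=1$, for all test functions in $W_0^{s,p}(\Omega)\cap L^p(V\,dx)$. So it is a nontrivial supersolution for $\Lambda=0$. Testing with $(u-M)_+$ gives
$$2M^{p-1}\int_\Omega(u(x)-M)_+\int_{\Omega^c}k\,dy\,dx\le\int_\Omega(u-M)_+.$$
Since $\Omega$ is bounded, $u\le M$ for large $M$. Theorem 1.2 now gives $\|u\|_{L^\infty(B_r)}=o(r^s)$, so 3 fails. ∎

*Proof of Proposition 1.4.* We have $|x|\simeq\operatorname{dist}(0,Q)$ on $Q^*$. If $Q\subset\Omega$, then $\varphi=0$ is admissible, so $\Gamma(Q)\le\int_Qx_N^{sp}V$. These cubes therefore contribute a finite amount under (1.4), and in particular when $V$ is bounded.

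(1) Consider the cubes containing a point $x\notin\Omega$ with $2^{-j-1}\le|x|<2^{-j}$. They lie in $B_{C2^{-j}}\cap\{0<x_N\le2^{1-j}\omega(2^{-j})\}$. By (2.5) they contribute at most $C\omega(2^{-j})$, which is summable in $j$.

(2) Here constants may depend on the Lipschitz constant of $f$. Let $E=\{0<x_N\le f(x')\}$. Since $|x|\simeq|x'|$ on $E$, the stated integral is finite exactly when $|x|^{-N}$ is integrable on $E$ near $0$. By (2.5), this is necessary for $\mathcal S<\infty$.

Conversely, if $y\in Q\cap E$, then $f\ge3\ell(Q)/4$ on a ball of radius $c\,\ell(Q)$ about $y'$. So $\Gamma(Q)\le C|Q|\le C|Q^*\cap E|$. The bounded overlap of the cubes $Q^*$ gives sufficiency.

(3) This follows from the first paragraph and the lower bound in (2.5).

(4) Only the cubes $Q_j$ containing the removed balls contribute. A cutoff at the scale of the ball gives $\Gamma(Q_j)\le C2^{-jN}\varepsilon_j^{N-sp}$. The fractional Sobolev inequality gives the matching lower bound. ∎
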